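# Minimal equations and the complete intersection locus of Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a minimal generating set for every Kazhdan–Lusztig ideal in type A. We then determine, by a combinatorial criterion, the points at which an arbitrary type A Schubert variety is a local complete intersection. This solves a problem of Úlfarsson and Woo. The answer they conjectured is false: it misses a component of the non-lci locus of $X_{562341}$.

## 1. Introduction

Let $X_w$, for $w\in S_n$, be the Schubert variety of dimension $\ell(w)$ in the variety of complete flags in $k^n$. The field $k$ is algebraically closed, of any characteristic. Local questions about $X_w$ reduce to the torus-fixed points $v\le w$. Near $v$, the variety $X_w$ is the product of an affine space and the affine variety defined by the Kazhdan–Lusztig ideal $I_{v,w}$.

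### 1.1. Previous results

The singular locus of $X_w$ was found by Billey–Warrington, Cortez, Kassel–Lascoux–Reutenauer and Manivel; see [WY3]. Perrin [P] found the Gorenstein locus of minuscule Schubert varieties. Dou [D] recently found the Gorenstein and factorial loci of all type A Schubert varieties. Both are governed by the generic singularities.

The local complete intersection (lci) locus is not governed by the generic singularities. Úlfarsson and Woo [UW] proved that $X_w$ is lci *everywhere* if and only if $w$ avoids 53241, 52341, 52431, 35142, 42513 and 351624. This is the case $v=\mathrm{id}$. They asked for the lci locus of an arbitrary $X_w$, and conjectured that it is specified by two infinite families of interval patterns and eleven exceptional intervals [UW, §§1, 5].

For the ideals $I_{v,w}$, Woo and Yong gave generators and a Gröbner basis [WY1, WY2], building on work of Fulton. Minimal generators were found for $v=\mathrm{id}$ and $X_w$ lci in [UW], and for matrix Schubert varieties by Gao and Yong [GY].

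To my knowledge, neither the lci locus nor minimal generators were known for general $(v,w)$. We determine both.

### 1.2. Notation

We use matrix coordinates (row, column) in the plane. A *site* is an integer point $(p,q)$ with $0\le p,q\le n$. The *dots* of $u\in S_n$ are the points $(i-\frac12,u(i)-\frac12)$.

Points are ordered componentwise, so smaller means further northwest. We write $\wedge,\vee$ for the componentwise minimum and maximum, and $x\ll y$ if both coordinates of $x$ are strictly smaller. For points $a\le b$, let $[a,b]$ be the set of sites between them. For a dot $a$, put $a^\pm=a\pm(\frac12,\frac12)$.

Let $r_u(z)$ be the number of $u$-dots $a<z$, and let $E_\bullet$ be the standard flag. Then
$$X_w=\{F_\bullet:\ \dim(F_p\cap E_q)\ge r_w(p,q)\text{ for all }p,q\},$$
and $u\le w$ if and only if $\delta_u:=r_u-r_w\ge0$.

**Fix $v\le w$ and put $\delta=\delta_v$.** A site is *zero* or *positive* according to the value of $\delta$. Let $Z$ be the set of zero sites. It contains the boundary of the grid. A set of sites is *positive* if it misses $Z$.

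### 1.3. Minimal equations

Let $L(z)$, $U(z)$, $N(z)$ be the sets of $v$-dots northwest, southeast and northeast of $z$. The opposite Schubert cell of $v$ has coordinate ring
$$S=k[\,g_{ba}: a<b\text{ dots of }v\,].$$
Let $\varphi_z$ be the matrix with rows $U(z)$, columns $L(z)$, and entries
$$\varphi_z(b,a)=\sum_{j\ge0}\ \sum_{\substack{a<c_1<\dots<c_j<b\\ c_i\in N(z)}}(-1)^j\,g_{bc_j}\cdots g_{c_1a}.\tag{1}$$
The term with $j=0$ is $g_{ba}$.

A *triple* $(z,A,B)$ consists of a site and subsets $A\subseteq L(z)$, $B\subseteq U(z)$, each with $\delta(z)+1$ elements. This number is its *size*. Let $f(z,A,B)$ be the minor of $\varphi_z$ with columns $A$ and rows $B$.

The triple is *dominated* by a site $x$ if $\delta(x)<\delta(z)$ and one of the following holds:

- $x\le z$ and $|A\cap L(x)|>\delta(x)$;
- $x\ge z$ and $|B\cap U(x)|>\delta(x)$.

Take the equivalence relation on triples generated by $(z,A,B)\sim(z',A,B)$ for $z\le z'$. A class *survives* if it contains no dominated triple.

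**Theorem A.** *Choose one triple in each surviving class. The corresponding minors minimally generate $I_{v,w}$.*

### 1.4. The lci locus

A dot is *visible* from a site $z$ if all sites in the closed rectangle spanned by the dot and $z$ are positive.

The *NW staircase* of $z$ is the list $x_1,\dots,x_l$ of maximal zero sites $\le z$, ordered by increasing row. Its *NW notches* are the sites $y_i=x_i\wedge x_{i+1}$. We call $z$ *NW-regular* if all these notches are zero. Rotation by $180^\circ$ defines SE staircases, SE notches and SE-regularity.

An *edge* is a pair of incomparable $w$-dots whose rectangle contains no other $w$-dot and no zero site. A *positive pair* is a pair of $w$-dots $c<d$ with $[c,d]$ positive. A *centre* of a positive pair $(c,d)$ is a site $z\in[c,d]$ such that:

- **(C1)** $z$ is NW-regular and SE-regular, and $c,d$ are the only $w$-dots visible from $z$ to its northwest and southeast;
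- **(C2)** $z$ lies in the rectangle of no edge;
- **(C3)** if $\{c,c'\}$ is an edge with $c'<d$, then $c'<z$; and if $\{d,d'\}$ is an edge with $d'>c$, then $d'>z$.

**Theorem B.** *The variety $X_w$ is lci at $v$ if and only if:*

- **(B1)** *for every $w$-dot $d$, the site $d^-$ is NW-regular and $d^+$ is SE-regular;*
- **(B2)** *every NW notch of every site is NW-regular;*
- **(B3)** *every positive pair has a centre.*

The answer therefore depends only on $w$ and the zero set of $\delta$. It is independent of the characteristic and can be checked in time polynomial in $n$. Schubert varieties in partial flag varieties are covered by smooth pullback.

**Theorem C.** *The variety $X_{321654}$ is an irreducible component of the non-lci locus of $X_{562341}$. It is not predicted by the Úlfarsson–Woo conjecture, which is therefore false.*

Theorem B describes the locus directly. We do not list all minimal non-lci intervals.

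### 1.5. Method

The comparison with a model in §4 is in the spirit of Perrin [P]. He reads the geometry at $v$ from the difference $Q_w\setminus Q_v$ of two quivers. When this difference contains no bad hole, he shows that $X_w$ agrees near $v$ with a model that is Gorenstein by construction.

In the Grassmannian of $p$-planes, $\delta(p,q)$ counts the vertices of colour $q$ in $Q_w\setminus Q_v$. So $\delta$, which is also the basic tool of [BW], extends Perrin's difference to all permutations. In place of his relative canonical model, we use the scheme defined by the rank conditions at the zero sites and the centres. It has the required number of equations by construction, and we show that it agrees with $X_w$ near $v$.

Domination is modelled on the relation "attends" of [GY], and the specialization in §3.2 extends the test points used there.

## 2. Preliminaries

### 2.1. Geometry

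Let $\mathbf B$ and $T$ be the upper triangular and diagonal subgroups of $GL_n$. Let $\Omega_v$ be the opposite cell of $v$. We use three standard results.

1. Schubert varieties are normal [RR]. Hence $X_w$ is smooth at $w$ and at every $u$ covered by $w$.
2. Scheme-theoretic intersections of reduced unions of Schubert varieties are reduced [R].
3. A neighbourhood of $v$ in the flag variety is $H\times\Omega_v$, for a unipotent subgroup $H\subseteq\mathbf B$. A $\mathbf B$-stable closed subscheme $Y$ meets it in $H\times(Y\cap\Omega_v)$ [KL, Lemma A.4].

For a dot $a$, let $e_a$ be the standard basis vector indexed by its column. Let $g$ be the unipotent matrix with $ge_a=e_a+\sum_{b>a}g_{ba}e_b$. On $\Omega_v$, the space $F_p$ is spanned by the $ge_a$ with $a$ in the first $p$ rows.

For $z=(p,q)$, the map $F_p\to k^n/E_q$ is the submatrix of $g$ with rows $N(z)\cup U(z)$ and columns $L(z)\cup N(z)$. Its Schur complement with respect to the unipotent block $N(z)\times N(z)$ is $\varphi_z$. Thus $\ker\varphi_z\cong F_p\cap E_q$, and the rank condition at $z$ reads $\operatorname{rank}\varphi_z\le\delta(z)$.

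Let $I_z$ be the ideal of $(\delta(z)+1)$-minors of $\varphi_z$. By (1), the entries of $\varphi_z$ are part of a coordinate system, so $I_z$ is prime. By results 2 and 3,
$$I:=I_{v,w}=\sum_zI_z .$$
Put $I_Z=\sum_{z\in Z}I_z$. Let $\mathcal I,\mathcal I_z,\mathcal I_Z$ be the corresponding $\mathbf B$-stable ideal sheaves on the flag variety.

Let $\mathfrak m\subset S$ be the ideal of the origin. All these ideals are homogeneous for the positive grading $\deg g_{ba}=\operatorname{row}b-\operatorname{row}a$, so graded Nakayama applies.

The same construction can be made at any $u\le w$. The next lemma is immediate from (1) and the Jacobian criterion.

**Lemma 1.** *Use the coordinates at $u$. If $\delta_u(z)=0$, the linear parts of the elements of $I_z$ span $\langle g_{ba}:z\in[a,b]\rangle$. Otherwise they vanish. If $X_w$ is smooth at $u$, then $I/\mathfrak mI\to\mathfrak m/\mathfrak m^2$ is injective.*

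### 2.2. Counting dots

Let $x\le y$ be sites, and let $x',x''$ be the other two corners of their rectangle. Then
$$\delta(x)+\delta(y)-\delta(x')-\delta(x'')=\#\{v\text{-dots in the rectangle}\}-\#\{w\text{-dots in it}\}.\tag{2}$$

Exchanging the columns of two dots $a<b$ of a permutation lowers its rank function by the indicator function of $[a,b]$. In particular, edges correspond to the permutations $u\ge v$ covered by $w$.

Let $x_i,y_i$ be the NW staircase and notches of $z$. Every zero site $\le z$ is $\le$ some $x_j$. Therefore
$$\text{every site }x\text{ with }y_i\ll x\le z\text{ is positive.}\tag{3}$$
For any point $a$, the indices $i$ with $a\le x_i$ are consecutive. Hence
$$\mathbf 1[a\le x_i\text{ for some }i]=\sum_i\mathbf 1[a\le x_i]-\sum_i\mathbf 1[a\le y_i].\tag{4}$$

Call a dot $a<z$ *hidden* from $z$ if it is not visible, that is, if $a<x_i$ for some $i$. Let $\operatorname{vis}_u(z)$ and $\operatorname{hid}_u(z)$ count the visible and hidden $u$-dots $<z$. By (4),
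$$\operatorname{hid}_u(z)=\sum_i r_u(x_i)-\sum_i r_u(y_i),$$
and so
$$\operatorname{vis}_v(z)=\operatorname{vis}_w(z)+\delta(z)+\sum_i\delta(y_i).\tag{5}$$
The same formula holds to the southeast. To the northeast and southwest it holds with $v$ and $w$ exchanged in the two counts. Consequently:

> (6) From a positive site, some $v$-dot is visible to the southeast, some $w$-dot to the northeast, and some $w$-dot to the southwest.

Call a positive site $z$ *tight* if exactly $\delta(z)+1$ dots of $L(z)$, and exactly $\delta(z)+1$ dots of $U(z)$, are visible from $z$. By (5), a site in the rectangle of a positive pair is tight if and only if it satisfies (C1).

## 3. Proof of Theorem A

### 3.1. Generation

**Lemma 2.** *If $z\le z'$, then $\varphi_{z'}\iota=\pi\varphi_z$ for some matrices $\iota,\pi$ over $S$. Modulo $\mathfrak m$, these are the inclusion $k^{L(z)}\to k^{L(z')}$ and the projection $k^{U(z)}\to k^{U(z')}$.*

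*Proof.* It suffices to treat a unit step, in which one dot $c$ changes quadrant. If $c$ enters $L$ from the southwest, a column is added to $\varphi_z$. If $c$ leaves $U$ for the southwest, a row is deleted.

If $c$ passes from $U$ to $N$, then $\varphi_{z'}$ arises from $\varphi_z$ by adjoining a column $c$ and pivoting at $(c,c)$. That column has entry $1$ at $c$ and its other entries lie in $\mathfrak m$. So $\varphi_{z'}=\pi\varphi_z$.

If $c$ passes from $N$ to $L$, then $\varphi_z$ arises from $\varphi_{z'}$ in the same way by adjoining a row. So $\varphi_z=\varphi_{z'}\iota$. ∎

**Lemma 3.**

(a) *If $(z,A,B)$ and $(z',A,B)$ are triples with $z\le z'$, their minors are congruent modulo $\mathfrak m(I_z+I_{z'})$.*

(b) *If $x$ dominates $(z,A,B)$, then $f(z,A,B)\in\mathfrak m(I_z+I_x)$.*

(c) *If $z$ is tight, then $I_Z+I_z=I_Z+(f(z,A,B))$, where $A$ and $B$ consist of the visible dots.*

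*Proof.* (a) Apply Cauchy–Binet to the $(B,A)$ minor of the identity in Lemma 2.

(b) Suppose $x\le z$; the other case is transposed. In the minor, replace the columns indexed by $A\cap L(x)$ with the corresponding columns of $\varphi_z\iota=\pi\varphi_x$. This changes the minor by an element of $\mathfrak mI_z$.

Now expand along $\delta(x)+1$ of the replaced columns. The minors in these columns lie in $I_x$. The complementary minors have size $\delta(z)-\delta(x)>0$, so they lie in $\mathfrak m$.

(c) Every other triple at $z$ is dominated by a zero site. Apply (b) and Nakayama. ∎

By (a) and (b), the minors in Theorem A span $I/\mathfrak mI$, so they generate $I$. Classes of size one always survive, and by (a) their representatives generate $I_Z$.

### 3.2. Minimality

Fix a surviving class, with sets $A,B$ of size $m$, and let $\Sigma$ be its set of sites. We construct a functional on $I/\mathfrak mI$ that is $1$ on the minors of this class and $0$ on the minors of all other triples.

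For $z\in\Sigma$, let $\theta_z:I_z\to k$ extract the coefficient of the diagonal monomial of $\det(g_{ba})_{b\in B,a\in A}$. It kills $\mathfrak mI_z\subseteq\mathfrak m^{m+1}$. It sends $f(z,A,B)$ to $1$ and the other $m$-minors of $\varphi_z$ to $0$. For $z\notin\Sigma$, put $\theta_z=0$.

For any sites $z_1,\dots,z_j$,
$$(I_{z_1}+\dots+I_{z_{j-1}})\cap I_{z_j}=\sum_{i<j}(I_{z_i}\cap I_{z_j}),$$
since both sides are radical by §2.1 and have the same zero set. By induction, the $\theta_z$ glue to a functional on $I$ if they agree on pairwise intersections. So it remains to prove
$$\theta_z(I_z\cap I_{z'})=0\qquad(z\in\Sigma,\ z'\notin\Sigma).\tag{7}$$

It suffices to find a homomorphism $\psi:S\to k[\tau]$ such that $\psi(\mathfrak m)\subseteq(\tau)$, $\psi(I_{z'})=0$, and $f(z,A,B)$ is the only $m$-minor of $\varphi_z$ not killed by $\psi$. Indeed, write an element of $I_z\cap I_{z'}$ as an $S$-combination of these minors. Then $\psi$ kills the coefficient of $f(z,A,B)$, so that coefficient lies in $\mathfrak m$.

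We first make an observation. If $x\notin\Sigma$ and $x$ is $\le$ some site of $\Sigma$, then
$$|A\cap L(x)|\le\delta(x).\tag{8}$$
Otherwise either $\delta(x)<m-1$ and $x$ dominates a triple of the class, or $\delta(x)=m-1$ and $x\in\Sigma$. Symmetrically, $|B\cap U(x)|\le\delta(x)$ if $x\notin\Sigma$ is $\ge$ some site of $\Sigma$.

Put $A'=A\cap L(z')$ and $B'=B\cap U(z')$. Match $A$ bijectively with $B$ so that exactly
$$\rho=\max(0,|A'|+|B'|-m)$$
matched pairs lie in $A'\times B'$. Send $g_{ba}$ to $\tau^2$ for matched pairs and all other variables to $0$. Then the nonzero entries of $\varphi_z$ are exactly the matched ones, and $\varphi_{z'}$ has rank $\rho$.

If $z'$ is comparable with a site of $\Sigma$, the observation gives $\rho\le\delta(z')$, and we are done.

Otherwise $z\wedge z'$ and $z\vee z'$ are not in $\Sigma$. The observation gives $\delta(z\wedge z')\ge|A'|$ and $\delta(z\vee z')\ge|B'|$. Let $\Gamma$ be the set of $v$-dots between $z\wedge z'$ and $z\vee z'$. By (2),
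$$|A'|+|B'|\le m-1+\delta(z')+|\Gamma|,$$
so $\rho\le\delta(z')+|\Gamma|$.

Choose $\max(0,\rho-\delta(z'))$ matched pairs $(a,b)\in A'\times B'$ and assign to them distinct dots $\gamma\in\Gamma$. Then $a<\gamma<b$. Modify the specialization by sending $g_{\gamma a}$ and $g_{b\gamma}$ to $\tau$. The set $\Gamma$ is contained in one of $N(z),N(z')$ and disjoint from the other.

- If $\Gamma\subseteq N(z')$, keep $g_{ba}\mapsto\tau^2$.
- If $\Gamma\subseteq N(z)$, send $g_{ba}\mapsto0$.

By (1), in both cases $\varphi_{z'}(b,a)\mapsto0$ and $\varphi_z(b,a)\mapsto\pm\tau^2$. No other entry changes, because $\gamma$ indexes no row or column of either matrix. Now $\varphi_{z'}$ has rank at most $\delta(z')$. This proves (7) and Theorem A. ∎

## 4. Theorem B: the conditions are sufficient

Assume (B1)–(B3). The codimension $\kappa$ of $X_w$ is the number of pairs $c<d$ of $w$-dots. Choose a centre $z(c,d)$ for each positive pair, and put
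$$\mathcal J=\mathcal I_Z+\sum_{(c,d)}\mathcal I_{z(c,d)}\subseteq\mathcal I .$$

**Step 1: $\mathcal J$ is generated by $\kappa$ elements at $v$.**

By Lemma 3(c), each centre contributes one generator beyond $I_Z$. So it suffices to bound the number of classes of size one by the number of non-positive pairs $c<d$.

Define $\nu:Z\to\mathbb Z$ recursively so that the function
$$\Phi(z)=\sum_{x\in Z,\ x\le z}\nu(x)$$
equals $r_v=r_w$ on $Z$. By (4), $\Phi(z)=\sum\Phi(x_i)-\sum\Phi(y_i)$ for every site $z$. Hence
$$\Phi(z)=\operatorname{hid}_v(z)=\operatorname{hid}_w(z)\quad\text{if $z$ is NW-regular.}\tag{9}$$

Let $a<b$ be $v$-dots, and let $x_i,y_i$ be the NW staircase and notches of $b^-$. Every class with sets $\{a\},\{b\}$ contains a site $x_i>a$. The sites $x_i,x_{i+1}$ belong to the same class when $a$ is hidden from $y_i$. So the number of these classes is at most
$$\#\{i:a<x_i\}-\#\{i:a\text{ is hidden from }y_i\}.$$
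Summing over $a$ gives $\sum r_v(x_i)-\sum\operatorname{hid}_v(y_i)$. By (B2) and (9), this is $\Phi(b^-)$.

A zero site has equally many $v$-dots and $w$-dots to its southeast. Using this, and then (B1) and (9), we get
$$\sum_{v\text{-dots }b}\Phi(b^-)=\sum_{w\text{-dots }d}\Phi(d^-)=\sum_{w\text{-dots }d}\operatorname{hid}_w(d^-).$$
The last sum counts the non-positive pairs, as required.

**Step 2: $\mathcal J=\mathcal I$ at $w$ and at every $u\ge v$ covered by $w$.**

Let $Z'$ consist of $Z$ and the chosen centres. It meets $[c,d]$ for all $w$-dots $c<d$. Lemma 1 and Nakayama give the claim at $w$.

Let $u$ correspond to the edge $\{s,t\}$, with $s$ northeast of $t$. Its new dots are $s\wedge t$ and $s\vee t$. The function $\delta_u$ is the indicator of $[s\wedge t,s\vee t]$, so it vanishes on $Z'$ by (C2). By Lemma 1, it suffices to show that $Z'$ meets $[a,b]$ for every pair $a<b$ of $u$-dots other than $(s\wedge t,s\vee t)$.

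This is clear for two old dots. Up to rotation, two cases remain, each with an old dot $d$.

*The pair $(s\wedge t,d)$.* The dot $d$ is outside the rectangle of the edge, so $d>s$ or $d>t$. Thus $[s\wedge t,d]$ contains $[s,d]$ or $[t,d]$, and so meets $Z'$.

*The pair $(s\vee t,d)$.* If $(s,d)$ or $(t,d)$ is positive, its centre lies in $[s\vee t,d]$ by (C3). Otherwise both $s$ and $t$ are hidden from $d^-$.

Suppose no site in the NW staircase of $d^-$ is $>s\vee t$. Let $x_i$ be the last one with row less than $\operatorname{row}t$. Since $s$ is hidden, $x_i$ exists and $\operatorname{row}x_i>\operatorname{row}s$. Since $t$ is hidden, $x_{i+1}$ exists and $\operatorname{col}t<\operatorname{col}x_{i+1}<\operatorname{col}s$. So the notch $y_i$ lies in the rectangle of the edge and is positive. This contradicts (B1).

**Step 3: conclusion.**

Let $\mathcal O$ be the local ring of the flag variety at $v$. In this step write $J\subseteq I$ for the stalks of $\mathcal J\subseteq\mathcal I$. By Step 2 and $\mathbf B$-stability, $J_P=I_P$ for all primes $P\supseteq I$ of height at most $\kappa+1$.

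The ideal $I^2$ has height $\kappa$. By prime avoidance [K, Theorem 124], we can add elements of $I^2$ to the $\kappa$ generators of $J$ to obtain a regular sequence. Let $J'$ be the ideal it generates. Since $J'+I^2=J+I^2$, Nakayama gives $J'_P=I_P$ for the same primes $P$.

The local ring $\mathcal O/J'$ is Cohen–Macaulay. By Hartshorne's theorem [E, Theorem 18.12], its spectrum is connected in codimension one. If it had components other than $V(I)$, one of them would meet $V(I)$ at a prime $P$ of height $\kappa+1$. This contradicts $J'_P=I_P$.

So $J'$ is $I$-primary and agrees with $I$ at the generic point. Hence $J'=I$, and $X_w$ is lci at $v$. ∎

## 5. Theorem B: the conditions are necessary

### 5.1. Sections of the kernel

For $z=(p,q)$ and $F\in X_w$, consider the regular functions $\xi$ from a neighbourhood of $F$ in $X_w$ to $k^n$ that satisfy $\xi(F')\in F'_p\cap E_q$ for all $F'$. Let $K_z(F)$ be the space of their values at $F$. Then $K_z(\beta F)=\beta K_z(F)$ for $\beta\in\mathbf B$. In particular, at a $T$-fixed point this space is spanned by standard basis vectors.

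The next lemma does not assume that $X_w$ is lci.

**Lemma 4.** *If $a\in L(z)$ is visible from $z$, then $e_a\notin K_z(v)$.*

*Proof.* We use descending induction on $v\le w$. For $v=w$ no dot is visible.

Suppose $e_a\in K_z(v)$. Lift $e_a$ to a $T$-eigensection $\xi$ on the $T$-stable affine chart of $X_w$ at $v$.

The site $a^+$ is positive. By (6) there is a $v$-dot $b>a$ with $[a,b]$ positive. Exchanging the columns of $a$ and $b$ gives a permutation $u$ with $v<u\le w$.

Let $F(\tau)$ be the coordinate line $g_{ba}=\tau$ in $\Omega_v$. It lies in $X_u\subseteq X_w$. Comparing weights gives $\xi(F(\tau))=e_a+\lambda\tau e_b$ for some $\lambda\in k$.

We have $F(1)=\beta u$, where $\beta\in\mathbf B$ sends $e_b$ to $e_b+e_a$ and fixes the other basis vectors. So $K_z(u)$ contains a nonzero vector in $\langle e_a,e_b\rangle$, and hence contains $e_a$ or $e_b$.

Let $a'$ be the $u$-dot in the column of that basis vector. Then $a'<z$, and $a'$ is one of the two new dots. The set $[a',z]$ is contained in $[a,z]$ and disjoint from $[a,b]$, so $\delta_u=\delta>0$ on it. This contradicts the lemma for $u$. ∎

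The duality $F_\bullet\mapsto F_\bullet^\perp$ rotates our pictures by $180^\circ$. It gives the same statement for dots of $U(z)$ and covectors vanishing on $F_p+E_q$.

**For the rest of §5, assume that $X_w$ is lci at $v$.**

**Lemma 5.** *If $(z,A,B)$ lies in a surviving class of size $m\ge2$, then $A$ and $B$ are exactly the sets of visible dots in $L(z)$ and $U(z)$. In particular $z$ is tight.*

*Proof.* All dots of $A$ are visible, since otherwise a zero site would dominate the triple.

Localize at $\mathfrak m$ and put $R=S/I$. The $R$-module $I/I^2$ is free. By Theorem A, $f=f(z,A,B)$ is part of a basis. Choose an $R$-linear map $\lambda:I/I^2\to R$ with $\lambda(f)=1$.

The differential $I/I^2\to\Omega_{S/k}\otimes R$ is generically injective, and its source is free over a domain, so it is injective. The partial derivatives of an $(m+1)$-minor of $\varphi_z$ lie in $I$. Hence every such minor lies in $I^2$.

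Let $a\in L(z)\setminus A$. Let $\eta$ be the vector of signed maximal minors of the submatrix of $\varphi_z$ with rows $B$ and columns $A\cup\{a\}$. Choose the overall sign so that $\eta_a=f$, and extend $\eta$ by zero to $L(z)$.

Each entry of $\varphi_z\eta$ is zero or, up to sign, an $(m+1)$-minor. Thus $\varphi_z\lambda(\eta)=0$ over $R$, and $\lambda(\eta)_a=1$. This kernel vector extends to a neighbourhood of $v$ by the product decomposition of §2.1. Since $K_z(v)$ is $T$-stable, it contains $e_a$. By Lemma 4, $a$ is not visible.

The argument for $B$ is dual. ∎

### 5.2. Line bundles and centres

Let $z_1,\dots,z_l$ be the sites of chosen representatives of the surviving classes of size at least two. On $X_w$, put
$$\mathcal Q=\mathcal I/(\mathcal I^2+\mathcal I_Z),$$
and let $\mathcal L_j\subseteq\mathcal Q$ be the image of $\mathcal I_{z_j}$. By Theorem A and Lemmas 3(c) and 5, the following hold at $v$:
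$$\mathcal I=\mathcal I_Z+\sum_j\mathcal I_{z_j},\qquad \mathcal Q=\bigoplus_j\mathcal L_j,\qquad\text{each }\mathcal L_j\text{ is invertible}.\tag{10}$$
These conditions are open and $\mathbf B$-stable. So they hold on the open subset $X^\circ\subseteq X_w$ formed by the orbits of all $u$ with $v\le u\le w$.

By Lemma 1, the fibre of $\mathcal Q$ at $w$ has a basis $g_{dc}$ indexed by the positive pairs. The fibre of $\mathcal L_j$ is spanned by those with $z_j\in[c,d]$. Therefore each $z_j$ lies in the rectangle of exactly one positive pair. Likewise the rectangle of each positive pair $(c,d)$ contains exactly one $z_j$, which we call $z(c,d)$.

**Lemma 6.** *Let $C,D$ be disjoint antichains of $w$-dots. Let $u$, with $v\le u\le w$, be obtained from $w$ by permuting columns within $C$ and within $D$. Let $c^*<d^*$ be $u$-dots lying in a column of $C$ and a column of $D$, respectively.*

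*Suppose $[c^*,d^*]$ is positive and $\delta_u$ vanishes on it. Then there is a positive pair $(c,d)\in C\times D$ with $z(c,d)\in[c^*,d^*]$.*

*Proof.* By Lemma 1, at $u$ the ideal $I$ contains an element with linear part $g_{d^*c^*}$. That variable occurs in the linear part of no element of $I_Z$. So by (10), some $z_j$ lies in $[c^*,d^*]$, and the fibre of $\mathcal L_j$ at $u$ has the $T$-weight of $g_{d^*c^*}$. Write $z_j=z(c,d)$. The fibre of $\mathcal L_j$ at $w$ has the weight of $g_{dc}$.

Let $T'\subseteq T$ be the subtorus whose entries are constant on the columns of $C$ and constant on the columns of $D$. The orbit $M$ of $w$ under $GL_C\times GL_D$ is a product of two flag varieties. It contains $u$ and is fixed pointwise by $T'$.

Since $C$ and $D$ are antichains, $w$ lies in the open Schubert cell of $M$. Hence $M\subseteq X_w$. The weight of $T'$ on $\mathcal L_j$ is constant along the irreducible variety $M\cap X^\circ$. Comparing the weights at $u$ and $w$ gives $c\in C$ and $d\in D$. ∎

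**Proof of (B3).** We show that $z(c,d)$ is a centre. It is tight by Lemma 5, so (C1) holds.

Let $u$ correspond to an edge. Then $X_w$ is smooth at $u$, and every $\mathcal L_j$ has nonzero fibre in $\mathcal Q$ there. Lemma 1 gives $\delta_u(z_j)=0$, which is (C2).

Let $\{c,c'\}$ be an edge with $c'<d$. Apply Lemma 6 with $C=\{c,c'\}$, $D=\{d\}$, $c^*=c\vee c'$ and $d^*=d$. Some $z_j$ lies in $[c\vee c',d]\subseteq[c,d]$, and it must be $z(c,d)$. Thus $c'<z(c,d)$. The other half of (C3) is symmetric. ∎

### 5.3. Positive notches

For a dot $s$ northeast of a dot $t$, let $\langle s,t\rangle$ be the closed rectangle they span.

**Lemma 7.** *Let $y=x_i\wedge x_{i+1}$ be a positive NW notch of $z$. There are $w$-dots $s<x_i$ northeast of $y$ and $t<x_{i+1}$ southwest of $y$ such that:*

(a) *every other $w$-dot in $\langle s,t\rangle$ is comparable with $y$;*

(b) *for every zero site $x\in\langle s,t\rangle$ there is a $w$-dot $\gamma$ with $x<\gamma<y$.*

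*Proof.* Along a saturated chain from $v$ to $w$, the value $\delta_u(y)$ falls to $0$ in steps of at most one. Choose $u$ on this chain with $\delta_u(y)=1$. Note that $0\le\delta_u\le\delta$.

Apply (6) to $\delta_u$. This gives $w$-dots $s$ and $t$, northeast and southwest of $y$, that are visible from $y$ with respect to $\delta_u$. Choosing their rectangles with $y$ minimal gives (a).

The site $x_i$ is in the row of $y$ and has $\delta_u(x_i)=0$, so $s<x_i$. Similarly $t<x_{i+1}$. In particular $s\vee t<z$.

Let $x\in\langle s,t\rangle$ be zero. By visibility, $x$ is not weakly northeast or weakly southwest of $y$. By (3), it is not $\gg y$. So $x\ll y$, and $\delta_u\ge1$ at the other two corners of $[x,y]$. The left side of (2) for $\delta_u$ is then at most $0+1-2<0$. Hence the rectangle contains a $w$-dot. ∎

There are two cases.

**Case I.** Some $w$-dot $\gamma\in\langle s,t\rangle$ satisfies $\gamma>y$.

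**Case II.** There is no such dot. Let $C=\{s=c_0,c_1,\dots,c_r=t\}$ be the set of maximal $w$-dots in $\langle s,t\rangle$, ordered by row. By (a), all its elements other than $s,t$ are $<y$. So every element of $C$ is hidden from $z$.

Move $c_j$ to the column of $c_{j+1}$ for $j<r$, and move $t$ to the column of $s$. This creates the dot $c^*=s\vee t$. It increases $r_w$ by the indicator function of the set of sites
$$\{(p,q):\ \operatorname{row}c_j<p<\operatorname{row}c_{j+1}\text{ and }\operatorname{col}c_{j+1}<q<\operatorname{col}s\text{ for some }j\}.$$
These sites lie in $\langle s,t\rangle$ and are northwest of no element of $C$. So they are positive by (b). They are all $<c^*$.

Call a set $C$ arising in Case II a *NW cluster* with *apex* $c^*$. A single $w$-dot also counts as a NW cluster, with itself as apex and no move. Define *SE clusters* by rotation.

Suppose a NW cluster $C$ and a SE cluster $D$ have apexes $c^*<d^*$. Performing both moves gives a permutation $u$. The function $\delta_u$ is the sum of the indicators of two disjoint positive sets, one $<c^*$ and the other $>d^*$. So $v\le u\le w$, and Lemma 6 gives:

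> (11) If $[c^*,d^*]$ is positive, it contains $z(c,d)$ for some positive pair $(c,d)\in C\times D$.

**Lemma 8.** *If $d^*$ is the apex of a SE cluster $D$, then $(d^*)^-$ is NW-regular. Symmetrically, if $c^*$ is the apex of a NW cluster, then $(c^*)^+$ is SE-regular.*

*Proof.* Suppose $z=(d^*)^-$ has a positive NW notch $y$. Take $s,t$ as in Lemma 7.

In Case II, $[c^*,d^*]$ is positive by (3). So (11) gives a positive pair $(c,d)\in C\times D$. But $c$ is hidden from $z$ and $z<d$, a contradiction.

In Case I, let $G$ be the set of $w$-dots $\gamma>y$ in $\langle s,t\rangle$. For $\gamma\in G$, the set $[\gamma,d^*]$ is positive by (3). By (11) it contains a centre $z_\gamma$ of a positive pair $(\gamma,d_\gamma)$ with $d_\gamma\in D$.

No other element of $G$ is $<z_\gamma$. It would be visible from $z_\gamma$ by (3), contrary to (C1). In particular $G$ is an antichain. Two consecutive elements $\gamma,\gamma'$ of $G$ would form an edge, and (C3) would give $\gamma'<z_\gamma$. Hence $G=\{\gamma\}$.

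By Lemma 7(a) and (b), both $\{s,\gamma\}$ and $\{\gamma,t\}$ are now edges. So $s,t<z_\gamma$ by (C3), and both are hidden from $z_\gamma$ by (C1).

Since $z_\gamma\le z$, no site of the NW staircase of $z_\gamma$ is $\gg y$. So a staircase site that hides $s$ has row at most $\operatorname{row}y$. A staircase site that hides $t$ has larger row.

Let $y'$ be the notch between the last staircase site with row at most $\operatorname{row}y$ and the next one. Then
$$\operatorname{row}s<\operatorname{row}y'\le\operatorname{row}y,\qquad \operatorname{col}t<\operatorname{col}y'\le\operatorname{col}y.$$
Thus $y'\in\langle s,t\rangle$, and $y'$ is zero by (C1). Lemma 7(b) gives a $w$-dot $\gamma'$ with $y'<\gamma'<y$. By (3), applied to the notch $y'$ of $z_\gamma$, this dot is visible from $z_\gamma$. Since $\gamma'\ne\gamma$, this contradicts (C1). ∎

**Proof of (B1).** This is Lemma 8 for clusters consisting of one dot. ∎

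**Proof of (B2).** Let $z=x\wedge x'$ be a NW notch of a site $z^\circ$. Here $x,x'$ are consecutive staircase sites, with $x$ in the row of $z$.

Suppose $z$ has a positive NW notch $y$. Each of Cases I and II gives the apex $c^*$ of a NW cluster with $y<c^*<z$; in Case I take $c^*=\gamma$. By (3), $[c^*,z]$ is positive.

Order the SE staircase of $(c^*)^+$ by increasing row. None of its sites is $\le z$. One of them is $\le x$, and so has row at most $\operatorname{row}z$. One of them is $\le x'$, and so has row greater than $\operatorname{row}z$.

Let $\tilde x$ be the last one with row at most $\operatorname{row}z$, and let $\tilde x'$ be the next. Then
$$\operatorname{col}z<\operatorname{col}\tilde x\le\operatorname{col}x,\qquad \operatorname{row}z<\operatorname{row}\tilde x'\le\operatorname{row}x'.$$
Hence $z\ll\tilde x\vee\tilde x'\le z^\circ$, and the SE notch $\tilde x\vee\tilde x'$ is positive by (3). This contradicts Lemma 8 and completes the proof of Theorem B. ∎

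## 6. Proof of Theorem C

Take $v=321654$ and $w=562341$. The values $\delta(p,q)$ for $1\le p,q\le5$ are
$$\begin{pmatrix}0&0&1&1&0\\0&1&2&2&1\\1&1&2&2&1\\1&1&1&1&0\\1&1&1&0&0\end{pmatrix}.$$
Number the $v$-dots by row. The variables form a generic $3\times3$ matrix $(g_{ba})$ with $b\in\{4,5,6\}$ and $a\in\{1,2,3\}$. Every $\varphi_z$ is a submatrix of it. The nontrivial rank conditions are:

- at $(1,5)$: $g_{41}=0$;
- at $(3,2)$: columns $2,3$ have rank at most one;
- at $(4,3)$: rows $5,6$ have rank at most one;
- at $(4,2)$ and $(3,3)$: consequences of the above.

So $I_{v,w}$ is minimally generated by $g_{41}$ and the five $2\times2$ minors that do not involve $g_{41}$. There are six generators and the codimension is $15-\ell(w)=4$. Hence $X_w$ is not lci at $v$.

Away from the origin, three of the five minors suffice. By symmetry there are two cases.

- Where $g_{63}\neq0$, take the three minors that contain $g_{63}$. They express $g_{42},g_{51},g_{52}$ in terms of the other variables, and the other two minors then vanish.
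- Where $g_{42}\neq0$, take the two minors that contain $g_{42}$, together with $g_{51}g_{62}-g_{52}g_{61}$. The first two make column $3$ a multiple of column $2$, and the remaining minors follow.

Every orbit $\mathbf Bu$ with $v<u\le w$ meets $\Omega_v$ away from the origin. So $X_w$ is lci at all such $u$, and $X_v$ is an irreducible component of the non-lci locus.

The conjecture of [UW] says that $X_w$ is non-lci at $v$ exactly when an interval from their list has an interval pattern embedding into $[u,w]$ for some $u\ge v$. Such an embedding preserves the Kazhdan–Lusztig variety [WY1], so $X_w$ is non-lci at $u$. In our example this forces $u=v$.

An interval pattern embedding also requires $v$ and $w$ to agree outside the embedded positions. Here $v(i)\ne w(i)$ for every $i$. So $[321654,562341]$ would itself have to be on the list.

It is not one of the eleven exceptional intervals of [UW, §5]. The two infinite families are generic singularities, so their Kazhdan–Lusztig varieties have an isolated singular point. Ours is singular along the $g_{42}$-axis, by the second case above. So the conjecture fails. ∎
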